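\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\IB}{\mathbb{B}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\IH}{\mathbb{H}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IV}{\mathbb{V}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Zon}{\mathrm{Zon}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\supp}{supp}

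\title[Strange shadows up to the Dvoretzky dimension]{Strange shadows of all $\ell_p$-balls, up to the Dvoretzky dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a large deviation principle, in Hausdorff distance, for the projection of the unit ball of $\ell_p^n$ onto a random $k$-dimensional subspace. It holds for every $p\in[1,\infty]\setminus\{2\}$ and every $k=o(s_n)$, where the speed $s_n$ is the Dvoretzky dimension: $n$ for $p>2$, $n^{2-2/p}$ for $1<p<2$, and $\log n$ for $p=1$. The condition on $k$ is also necessary. Kabluchko and Sonnleitner treated $p>2$ and fixed $k$, and left $p<2$ open. In that range the rate function is finite exactly on Euclidean balls with countably many spikes of finite total cost. We obtain the dual statement for sections and identify the shape of a shadow conditioned to be large. For $p<2$ and fixed $k$ we also describe a second, entropic regime at speed $n$, which governs small shadows.
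\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\IB_p^n$ be the unit ball of $\ell_p^n$, where $1\le p\le\infty$ and $p\ne2$, and let $q$ be given by $\frac1p+\frac1q=1$. By the Dvoretzky--Milman theorem, a random $k$-dimensional shadow of $\IB_p^n$ is nearly round as long as $k$ is small compared with the Dvoretzky dimension of $\ell_q^n$. This dimension has the order
\[
s_n=\begin{cases} n&\colon 2<p\le\infty,\\ n^{2/q}&\colon 1<p<2,\\ \log n&\colon p=1,\end{cases}
\]
see \cite[Sec.~7.2]{AS17}. We ask which other shapes occur, and with what probability.

Kabluchko and Sonnleitner \cite[Thm.~1]{KS24} answered this for $p>2$ and fixed $k$ by a large deviation principle (LDP) in the space of convex bodies. Prochno, Th\"ale and Tuchel \cite{PTT24} independently obtained an LDP for the support function in the same range. In \cite[Rem.~10]{KS24}, the speed $n^{2/q}$ is predicted for $1<p<2$, and $p=1$ is singled out as needing a different method. For $p<2$, the case $k=1$ is known, see \cite[Sec.~5]{KPT19} and \cite[Rem.~9]{KS24}. For $1<p<2$ and fixed $k$, Gantert, Prochno and Tuchel \cite[Sec.~3.2]{GPT26} recently found the logarithmic asymptotics of the probability that the support function exceeds a given function. Their result concerns these one-sided events and is not an LDP for the shape. Growing $k$ has been studied for projections of a random \emph{point} of $\IB_p^n$, for example in \cite{APT18,LRX23}, but we know of no such result for the projected body. Here we prove the LDP for the shape for all $p$ and in the optimal range of $k$.

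Let $\Pi_{n,k}$ be Haar distributed on the Stiefel manifold $\IV_{n,k}$ of $n\times k$ matrices with orthonormal columns. We study
\[
Z_{n,p}=\frac{\sqrt n}{b_n}\,\Pi_{n,k}^\top\IB_p^n,\qquad
b_n=\begin{cases}n^{1/q}&\colon p>1,\\ \sqrt{2\log n}&\colon p=1,\end{cases}
\]
where $k=k_n$ may depend on $n$. For $p>1$ this is the normalization of \cite{KS24}. We write $|\cdot|$ for the Euclidean norm, $h(K,\cdot)$ for the support function of $K$, and $\cK^k$ for the nonempty compact convex subsets of $\IR^k$, with the Hausdorff metric
\[
\delta_H(K,K')=\max_{u\in\Sp^{k-1}}|h(K,u)-h(K',u)|.
\]
Let $\gamma_k$ be the standard Gaussian measure on $\IR^k$ and $m_q=(\int|t|^q\dd\gamma_1(t))^{1/q}$. The typical shadow is $\rho_p\IB_2^k$, where $\rho_p=m_q$ for $p>1$ and $\rho_1=1$.

Since the state space changes with $n$, we state the LDP in the form of Freidlin and Wentzell \cite[Ch.~3]{FW12}. Random elements $Y_n$ of metric spaces $(\mathcal X_n,d_n)$ satisfy a \emph{uniform LDP} with speed $s_n$ and rate functions $I_n\colon\mathcal X_n\to[0,\infty]$ if, for all $\alpha,\eps>0$,
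\begin{align}
\limsup_{n\to\infty}\ s_n^{-1}\log\IP[\dist(Y_n,\{I_n\le\alpha\})>\eps]&\le-\alpha,\tag{U}\label{U}\\
\liminf_{n\to\infty}\ \inf_{y\colon I_n(y)\le\alpha}s_n^{-1}\log\IP[d_n(Y_n,y)<\eps]&\ge-\alpha.\tag{L}\label{L}
\end{align}
If the space and the rate function do not depend on $n$, and the rate function is good (has compact level sets), this is equivalent to the usual LDP. We recall the reason in Section~\ref{sec:rate}.

We now define the rate functions, with $\inf\emptyset=\infty$. For a probability measure $\mu$ on $\IR^k$ with finite $q$-th moment, the $L_q$-zonoid $Z_q(\mu)$ is the body with support function $u\mapsto(\int|\langle x,u\rangle|^q\dd\mu(x))^{1/q}$. Let $\Sigma(\mu)=\int xx^\top\dd\mu(x)$, let $H(\cdot|\cdot)$ be relative entropy and $\Ent$ differential entropy, and put
\[
\IH_k(\mu)=H(\mu|\gamma_k)+\tfrac12\tr(\Id-\Sigma(\mu))=\Ent(\gamma_k)-\Ent(\mu)\qquad\text{if }\Sigma(\mu)\le\Id,
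\]
and $\IH_k(\mu)=\infty$ otherwise. For $p>2$ the rate function is that of \cite{KS24},
\[
I_{p,k}(K)=\inf\{\IH_k(\mu)\colon Z_q(\mu)=K\}.
\]
For $p<2$, we assign to a finite or infinite sequence $x=(x_i)$ in $\IR^k$ the cost
\[
C_p(x)=\sum_ic_p(|x_i|),\qquad c_p(t)=\begin{cases}t^2/2&\colon 1<p<2,\\ (t^2-1)_+&\colon p=1.\end{cases}
\]
If the cost is finite, the \emph{spiked ball} $S_p(x)\in\cK^k$ is defined by
\[
h(S_p(x),u)=\big\|(\rho_p|u|,\langle x_1,u\rangle,\langle x_2,u\rangle,\dots)\big\|_q.
\]
Thus $S_p(x)$ is the $q$-sum of the typical shadow and the segments $[-x_i,x_i]$. For $p=1$ it is their convex hull. We set
\[
I_{p,k}(K)=\inf\{C_p(x)\colon S_p(x)=K\},\qquad 1\le p<2.
\]

\begin{thm}\label{thm:main}
Let $1\le p\le\infty$, $p\neq2$, and $1\le k_n\le n$.
\begin{enumerate}
\item[(i)] If $k_n=o(s_n)$, then $Z_{n,p}$ satisfies a uniform LDP in $(\cK^{k_n},\delta_H)$ with speed $s_n$ and rate functions $I_{p,k_n}$. In particular, for fixed $k$ it satisfies an LDP in $\cK^k$ with speed $s_n$ and good rate function $I_{p,k}$.
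\item[(ii)] If $\limsup k_n/s_n>0$, then $Z_{n,p}$ does not satisfy a uniform LDP with speed $s_n$, whatever the rate functions.
\end{enumerate}
\end{thm}

For $p<2$ the variational problem can be solved, except when $q$ is an even integer. In that case it is finite-dimensional.

\begin{prop}\label{pro:explicit}
Let $k\ge1$ and $K\in\cK^k$.
\begin{enumerate}
\item[(i)] If $K=-K\supset\IB_2^k$, then $I_{1,k}(K)=\frac12\sum_{z\in\ext K}(|z|^2-1)_+$, where $\ext K$ is the set of extreme points. Otherwise $I_{1,k}(K)=\infty$.
\item[(ii)] Let $1<p<2$ and $q\notin2\mathbb N$. If $K=S_p(x)$ with nonzero, pairwise non-parallel $x_i$, then $I_{p,k}(K)=\frac12\sum_i|x_i|^2$.
\item[(iii)] Let $1<p<2$ and $q\in2\mathbb N$. If $I_{p,k}(K)<\infty$, then the infimum is attained by at most $\binom{k+q-1}{q}$ nonzero spikes.
\end{enumerate}
\end{prop}

\begin{rem}
Fix $k$ and $1<p<2$. For continuous $f\colon\Sp^{k-1}\to\IR$, Theorem~\ref{thm:main} gives
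\[
\lim_{n\to\infty}n^{-2/q}\log\IP[h(Z_{n,p},\cdot)\ge f]=-\inf\{I_{p,k}(K)\colon h(K,\cdot)\ge f\},
\]
because $k$ additional short orthogonal spikes make the inequality strict at arbitrarily small cost. These are the events studied in \cite{GPT26}. The principle behind that work is that a deviation in finitely many directions needs only finitely many big jumps. By Proposition~\ref{pro:explicit}(ii), prescribing the whole shape can require infinitely many.
\end{rem}

We turn to sections. Let $E_{n,k}=\Pi_{n,k}(\IR^k)$, and let $\cK^k_{(o)}$ consist of the bodies having the origin as an interior point. The polar of $K\in\cK^k_{(o)}$ is denoted by $K^\circ$.

\begin{thm}\label{thm:section}
Let $1\le q\le\infty$, $q\ne2$, and $k=k_n=o(s_n)$. Then
\[
K_{n,q}=\Pi_{n,k}^\top\big(b_nn^{-1/2}\IB_q^n\cap E_{n,k}\big)
\]
satisfies a uniform LDP in $\cK^{k_n}_{(o)}$ with speed $s_n$ and rate functions $K\mapsto I_{p,k_n}(K^\circ)$. For fixed $k$ this is an LDP with good rate function.
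\end{thm}

As an application, we describe how a shadow becomes too large.

\begin{cor}\label{cor:spike}
Let $1\le p<2$, $k=k_n=o(s_n)$ and $\beta>\rho_p$. Put $t=(\beta^q-m_q^q)^{1/q}$ if $p>1$, and $t=\beta$ if $p=1$. Then
\[
\lim_{n\to\infty}s_n^{-1}\log\IP[Z_{n,p}\not\subset\beta\IB_2^k]=-c_p(t).
\]
Conditionally on this event, $\min_{\theta\in\Sp^{k-1}}\delta_H(Z_{n,p},S_p(t\theta))\to0$ in probability.
\end{cor}

For $p<2$, every body of finite rate contains the typical shadow, so smaller shadows are invisible at speed $s_n$. They appear at speed $n$. Let $\widetilde Z_{n,p}=n^{1/p-1/2}\Pi_{n,k}^\top\IB_p^n$, which equals $Z_{n,p}$ unless $p=1$. Let $K+_qM$ be the body with support function $\|(h(K,\cdot),h(M,\cdot))\|_q$, and let $\Zon_{k,q}$ be the set of $L_q$-zonoids. For $q=\infty$ we put $Z_\infty(\mu)=\conv(\pm\supp\mu)$ for compactly supported $\mu$, so that $\Zon_{k,\infty}$ consists of all origin-symmetric convex bodies.

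\begin{thm}\label{thm:second}
Let $1\le p<2$ and fix $k$. The function
\[
\widetilde I_{p,k}(K)=\inf\{H(\mu|\gamma_k)\colon\Sigma(\mu)=\Id,\ K=Z_q(\mu)+_qM\text{ for some }M\in\Zon_{k,q}\}
\]
is lower semicontinuous. For open $O\subset\cK^k$ and closed bounded $F\subset\cK^k$,
\begin{align*}
\liminf_{n\to\infty}n^{-1}\log\IP[\widetilde Z_{n,p}\in O]&\ge-\inf_O\widetilde I_{p,k},\\
\limsup_{n\to\infty}n^{-1}\log\IP[\widetilde Z_{n,p}\in F]&\le-\inf_F\widetilde I_{p,k}.
\end{align*}
\end{thm}

Boundedness of $F$ cannot be dropped in general, see Remark~\ref{rem:unbounded}. We do not treat growing $k$ in this second regime. The following corollary complements the small-ball theorem \cite[Thm.~11]{KS24}. Here $\sigma$ is the uniform probability measure on $\Sp^{k-1}$.

\begin{cor}\label{cor:small}
Let $1<p<2$, fix $k$ and put $\beta_0=\sqrt k\,(\int|z_1|^q\dd\sigma(z))^{1/q}$. The event $\{Z_{n,p}\subset\beta\IB_2^k\}$ is empty for $\beta<\beta_0$. For $\beta_0<\beta<m_q$,
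\[
\lim_{n\to\infty}n^{-1}\log\IP[Z_{n,p}\subset\beta\IB_2^k]=-\varphi(\beta)\in(-\infty,0),
\]
where $\varphi(\beta)=\inf\{H(\mu|\gamma_k)\colon\Sigma(\mu)=\Id,\ Z_q(\mu)\subset\beta\IB_2^k\}$.
\end{cor}

The three ranges of $p$ need different arguments. For $p>2$ we show that a shadow of bounded rate is, up to a small error, atypical in only boundedly many directions. This reduces the problem to the theorem of Kim and Ramanan \cite{KR23} that underlies \cite{KS24}. The greedy choice of directions is modelled on the weak regularity lemma of Frieze and Kannan \cite{FK99}. For $1<p<2$ we use the isoperimetric approach to large deviations due to Borell and Ledoux \cite{Led90}, developed further by Augeri \cite{Aug20}, together with a splitting in the spirit of Brezis and Lieb \cite{BL83}. For $p=1$ we count outlying points of a Gaussian sample. The law of large numbers for the hull of such a sample is classical \cite{Goo88}.

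Section~\ref{sec:rate} collects tools and properties of the rate functions. Sections~\ref{sec:large}, \ref{sec:mid} and~\ref{sec:one} prove Theorem~\ref{thm:main}(i) in the three ranges, and Section~\ref{sec:sharp} proves part (ii). Theorem~\ref{thm:section} and Corollary~\ref{cor:spike} are derived in Section~\ref{sec:dual}, and Section~\ref{sec:second} is devoted to speed $n$.

\section{Rate functions and Gaussian tools}\label{sec:rate}

First consider a fixed metric space and a good rate function $I$. Then \eqref{L} gives the usual lower bound. Also \eqref{U} gives the usual upper bound, since a closed set $F$ has positive distance from $\{I\le\alpha\}$ whenever $\alpha<\inf_FI$. Conversely, the usual LDP gives \eqref{U} when applied to the closed set $\{\dist(\cdot,\{I\le\alpha\})\ge\eps\}$. It gives \eqref{L} when applied to finitely many balls of radius $\eps/2$ that are centered in $\{I\le\alpha\}$ and cover it.

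We use the following standard facts, where $g\sim\gamma_n$ and $G$ is an $n\times k$ matrix with independent standard Gaussian entries. See \cite{Led01,AS17} for (G1) and (G2). Fact (G3) follows from the formula for the shifted density and $\cosh\ge1$. Fact (G4) is Gordon's theorem \cite{Gor85} combined with concentration.
\begin{enumerate}
\item[(G1)] If $f$ is $1$-Lipschitz, then $\operatorname{Var}f(g)\le1$ and $\IP[|f(g)-\IE f(g)|>t]\le2e^{-t^2/2}$.
\item[(G2)] If $\gamma_n(A)\ge\frac12$, then $\gamma_n(A+t\IB_2^n)\ge1-e^{-t^2/2}$.
\item[(G3)] If $A=-A$, then $\gamma_n(A+y)\ge e^{-|y|^2/2}\gamma_n(A)$.
\item[(G4)] For $2\le r\le\infty$, with probability at least $1-2e^{-t^2/2}$,
\[
\max_{u\in\Sp^{k-1}}\big|\|Gu\|_r-\IE\|g\|_r\big|\le\sqrt k+t.
\]
Moreover, $\IE\|g\|_r\sim m_rn^{1/r}$ for $r<\infty$, and $\IE\|g\|_\infty\sim\sqrt{2\log n}$.
\end{enumerate}
We also use that any subset of $R\IB_2^N$ has an $\eta$-net of at most $(1+2R/\eta)^N$ of its own points.

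Let $v_1,\dots,v_n$ be the rows of $\Pi_{n,k}$ and $L_n=\frac1n\sum_i\delta_{\sqrt nv_i}$. Then $\Sigma(L_n)=\Id$ and $\widetilde Z_{n,p}=Z_q(L_n)$. Let $\cP_r(\IR^k)$ be the probability measures with finite $r$-th moment, equipped with the Wasserstein metric $\cW_r$.

\begin{prop}[{\cite[Thm.~2.8]{KR23}}]\label{pro:KR}
For fixed $k$ and $1\le r<2$, the sequence $L_n$ satisfies an LDP in $\cP_r(\IR^k)$ with speed $n$ and good rate function $\IH_k$.
\end{prop}

Minkowski's inequality, applied to a coupling, gives
\begin{equation}\label{eq:lip}
\delta_H(Z_q(\mu),Z_q(\nu))\le\cW_q(\mu,\nu).
\end{equation}
For $E\in\IV_{k,j}$, let $\mu_E$ be the image of $\mu$ under $x\mapsto E^\top x$. In the other direction, for a measure $\nu$ on $\IR^j$, let $\nu^E$ be the law of $EX+(\Id-EE^\top)X'$, where $X\sim\nu$ and $X'\sim\gamma_k$ are independent. For $j=0$ we put $\nu^E=\gamma_k$ and $\IH_0=0$. Then
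\begin{equation}\label{eq:mono}
\IH_j(\mu_E)\le\IH_k(\mu),\qquad\IH_k(\nu^E)=\IH_j(\nu),\qquad\cW_q(\nu^E,\tilde\nu^E)\le\cW_q(\nu,\tilde\nu).
\end{equation}
The first relation holds because the relative entropy and the trace term both decrease under projection when $\Sigma(\mu)\le\Id$. The other two are immediate from the product structure.

For $p<2$, let $\mathcal X_\alpha$ be the set of infinite sequences in $\IR^k$ with $|x_1|\ge|x_2|\ge\dots$ and $C_p(x)\le\alpha$. Terms of zero cost do not affect $S_p(x)$. After discarding them, reordering and padding with zeros, any sequence of cost at most $\alpha$ therefore lies in $\mathcal X_\alpha$. For $x\in\mathcal X_\alpha$ we have
\begin{equation}\label{eq:trunc}
\delta_H\big(S_p(x),S_p(x_1,\dots,x_N)\big)\le\sqrt{2\alpha}\,N^{1/q-1/2}.
\end{equation}
Indeed, $c_p(|x_{N+1}|)\le\alpha/N$. For $p>1$ the distance is at most $(\sum_{i>N}|x_i|^q)^{1/q}\le(2\alpha|x_{N+1}|^{q-2})^{1/q}$, and for $p=1$ it is at most $(|x_{N+1}|-1)_+\le\sqrt{\alpha/N}$. In the same way, removing spikes of total cost $\alpha$ moves $S_p(x)$ by at most $\sqrt{2\alpha}$.

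\begin{lem}\label{lem:level}
The level set $\{I_{p,k}\le\alpha\}$ equals $Z_q(\{\IH_k\le\alpha\})$ for $p>2$ and $S_p(\mathcal X_\alpha)$ for $p<2$. It is compact, and for $\alpha=0$ it consists of $\rho_p\IB_2^k$ alone. There are $r,R\in(0,\infty)$, depending only on $p$ and $\alpha$, such that $r\IB_2^k\subset K\subset R\IB_2^k$ whenever $I_{p,k}(K)\le\alpha$.
\end{lem}

\begin{proof}
For $p>2$, the function $\IH_k$ is good and $Z_q$ is continuous by \eqref{eq:lip}. For $p<2$, the set $\mathcal X_\alpha$ is compact in the product topology by Fatou's lemma, and $S_p$ is continuous on it by \eqref{eq:trunc}. In both cases the infimum defining $I_{p,k}$ is attained when finite, and the assertions on level sets follow.

For $p<2$, take $r=\rho_p$ and $R=\rho_p+\sqrt{2\alpha}$. For $p>2$, take $R=1$. If $\IH_k(\mu)\le\alpha$ and $|u|=1$, then $\Ent(\mu_u)\ge\Ent(\gamma_1)-\alpha$ by \eqref{eq:mono}. The Laplace distribution maximizes entropy for a given first absolute moment, so $\Ent(\mu_u)\le\log(2e\int|t|\dd\mu_u(t))$. Hence $h(Z_q(\mu),u)\ge\int|t|\dd\mu_u(t)\ge e^{\Ent(\gamma_1)-\alpha}/(2e)$.
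\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:explicit}]
(i) If $C_1(x)<\infty$, then $\IB_2^k\cup\{\pm x_i\}_i$ is compact and $S_1(x)$ is its convex hull. Every extreme point outside $\IB_2^k$ is thus one of the $\pm x_i$, so the stated sum is at most $C_1(x)$. Conversely, let $K=-K\supset\IB_2^k$ have a finite sum. Let $x$ list one point from each antipodal pair of extreme points outside $\IB_2^k$. Then $C_1(x)$ equals the sum, and $K=S_1(x)$ by Minkowski's theorem.

(ii) For $q\notin2\mathbb N$, a finite even measure $\nu$ on $\Sp^{k-1}$ is determined by the function $u\mapsto\int|\langle z,u\rangle|^q\dd\nu(z)$, see \cite{Kan73} and the references in \cite[Rem.~12]{KS24}. Hence $S_p(y)=S_p(x)$ implies that $\sum_{j\colon y_j\parallel x_i}|y_j|^q=|x_i|^q$ for each $i$. Since $q>2$, we get $\sum_{j\colon y_j\parallel x_i}|y_j|^2\ge|x_i|^2$.

(iii) The forms of degree $q$ span a space of dimension $D=\binom{k+q-1}{q}$. If a minimizer has nonzero terms $x_1,\dots,x_{D+1}$, then $\sum_{i\le D+1}a_i\langle x_i,\cdot\rangle^q=0$ for some $a\neq0$. For small $|t|$, replacing these $x_i$ by $(1+ta_i)^{1/q}x_i$ preserves the body. The cost is strictly concave in $t$, which contradicts minimality at $t=0$.
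\end{proof}

Finally, we record the Gaussian model. For an $n\times k$ matrix $M$ of rank $k$, put
\[
Y(M)=b_n^{-1}M^\top\IB_p^n,\qquad Z(M)=(M^\top M/n)^{-1/2}\,Y(M).
\]
Then $h(Y(M),u)=b_n^{-1}\|Mu\|_q$. Since $G(G^\top G)^{-1/2}$ is Haar distributed, we may take $Z_{n,p}=Z(G)$. If all singular values of $M/\sqrt n$ are within $\delta\le\frac12$ of $1$ and $Y(M)\subset R\IB_2^k$, then
\begin{equation}\label{eq:normalize}
\delta_H(Z(M),Y(M))\le2\delta R.
\end{equation}

\section{Dimension reduction and the proof of Theorem~\ref{thm:main}(i) for $p>2$}\label{sec:large}

In this section $1\le q<2$. For $E\in\IV_{k,d}$ and $j\le d$, let $E_j$ consist of the first $j$ columns of $E$. For a measure $\nu$ on $\IR^d$, let $\nu_j$ be its marginal on the first $j$ coordinates. The error in the next lemma does not depend on $k$.

\begin{lem}\label{lem:reg}
Let $\mu\in\cP_q(\IR^k)$ and $1\le d\le k$. There is $E\in\IV_{k,d}$ with the following property. If $\IH_d(\nu)\le\alpha$ and $\cW_q(\mu_E,\nu)\le\eta$, then for some $0\le j<d$,
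\[
\delta_H\big(Z_q(\mu),Z_q(\nu_j^{E_j})\big)\le3\eta+\sqrt{2\alpha/d}.
\]
\end{lem}

\begin{proof}
We choose the columns of $E$ one at a time. Given $E_j$ with $j<d$, let
\[
\Delta_j=\delta_H\big(Z_q(\mu),Z_q((\mu_{E_j})^{E_j})\big),
\]
and let $u_j$ be a unit vector at which the two support functions differ by $\Delta_j$. Choose the next column so that $u_j=E_{j+1}a$ for a unit vector $a\in\IR^{j+1}$. The two support functions at $u_j$ are then those of $Z_q(\mu_{E_{j+1}})$ and $Z_q(\mu_{E_j}\otimes\gamma_1)$ at $a$. For $\nu$ as in the statement, \eqref{eq:lip} and $\cW_q\le\cW_2$ give
\[
\Delta_j\le\cW_q(\mu_{E_{j+1}},\mu_{E_j}\otimes\gamma_1)\le2\eta+\cW_2(\nu_{j+1},\nu_j\otimes\gamma_1).
\]
Talagrand's inequality \cite{Tal96} states that $\cW_2(\cdot,\gamma_1)^2\le2H(\cdot|\gamma_1)$. Apply it to the conditional law of coordinate $j+1$ given the first $j$ coordinates. With the chain rule for relative entropy, this gives
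\[
\sum_{j=0}^{d-1}\cW_2(\nu_{j+1},\nu_j\otimes\gamma_1)^2\le2\sum_{j=0}^{d-1}H(\nu_{j+1}|\nu_j\otimes\gamma_1)=2H(\nu|\gamma_d)\le2\alpha.
\]
Hence $\Delta_j\le2\eta+\sqrt{2\alpha/d}$ for some $j$. By \eqref{eq:lip} and \eqref{eq:mono}, replacing $\mu_{E_j}$ by $\nu_j$ costs at most another $\eta$.
\end{proof}

For the lower bound we need to know that the directions which are not prescribed behave typically.

\begin{lem}\label{lem:typical}
Let $k=k_n=o(n)$, $d\ge1$ and $\eta>0$. For all large $n$, all $j<\min(d,k)$ and all $F\in\IV_{k,j}$, almost surely
\[
\IP\Big[\delta_H\big(Z_{n,p},Z_q(((L_n)_F)^F)\big)\le\eta\ \Big|\ \Pi_{n,k}F\Big]\ge\tfrac12.
\]
\end{lem}

\begin{proof}
Both measures have second moment matrix $\Id$. Both bodies therefore lie in $\IB_2^k$, and their support functions are $1$-Lipschitz. It suffices to show that these differ by at most $\eta/2$ on an $\eta/4$-net of $\Sp^{k-1}$, which can be chosen with $e^{o(n)}$ points.

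Fix a unit vector $u=Fa+tw$, where $w$ is a unit vector orthogonal to the range of $F$ and $0\le t\le1$. Condition on $\Pi_{n,k}F$, and let $P$ be the orthogonal projection onto the orthogonal complement of its range. Then $\sqrt n\,\Pi_{n,k}w$ has the law of $\theta=\sqrt n\,Pg/|Pg|$, where $g\sim\gamma_n$. Put
\[
f(z)=n^{-1/q}\|\sqrt n\,\Pi_{n,k}Fa+tz\|_q,\qquad z\in\IR^n.
\]
This function is $n^{-1/2}$-Lipschitz since $q<2$. The first support function at $u$ has the law of $f(\theta)$, and the second equals $(\IE f(g)^q)^{1/q}$. By (G1),
\[
\IE f(g)\le(\IE f(g)^q)^{1/q}\le(\IE f(g)^2)^{1/2}\le\IE f(g)+n^{-1/2}.
\]
Moreover, $|\theta-g|\le\big||g|-\sqrt n\big|+2|g-Pg|$. Therefore
\[
\big|f(\theta)-(\IE f(g)^q)^{1/q}\big|\le|f(g)-\IE f(g)|+n^{-1/2}\Big(1+\big||g|-\sqrt n\big|+2|g-Pg|\Big).
\]
We have $|\IE|g|-\sqrt n|\le1$ and $\IE|g-Pg|\le\sqrt d$. Apply (G1) to $\sqrt nf(g)$, $|g|$ and $|g-Pg|$, each with deviation $\eta\sqrt n/10$. For large $n$, the right-hand side is then at most $\eta/2$ outside an event of probability $6e^{-n\eta^2/200}$. A union bound over the net completes the proof.
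\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i) for $p>2$]
Passing to subsequences, we may assume that $k_n$ is constant or tends to infinity. The constant case is \cite[Thm.~1]{KS24}. So let $k=k_n\to\infty$ with $k=o(n)$. Fix $\alpha,\eps>0$, put $\eta=\eps/8$, and fix $d$ with $\sqrt{2\alpha/d}\le\eps/4$.

For deterministic $E\in\IV_{k,j}$, the matrix $\Pi_{n,k}E$ is Haar distributed on $\IV_{n,j}$, and $(L_n)_E$ is the empirical measure of its rescaled rows. The law of $(L_n)_E$ thus depends only on $n$ and $j$. By Proposition~\ref{pro:KR}, it satisfies \eqref{U} and \eqref{L} in $\cP_q(\IR^j)$ with rate function $\IH_j$.

\emph{Upper bound.} Take an $\eta$-net of $\IV_{k,d}$ in the Hilbert--Schmidt norm with at most $(1+2\sqrt d/\eta)^{kd}=e^{o(n)}$ points. By a union bound, outside an event of probability $e^{-\alpha n+o(n)}$, the measure $(L_n)_E$ is within $\eta$ of $\{\IH_d\le\alpha\}$ for every $E$ in the net. Since
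\[
\cW_q\big((L_n)_E,(L_n)_{E'}\big)\le\|\Pi_{n,k}(E-E')\|_{\HS}=\|E-E'\|_{\HS},
\]
the same holds with $2\eta$ for every $E\in\IV_{k,d}$. In particular, it holds for the frame that Lemma~\ref{lem:reg} associates with $\mu=L_n$. So $Z_{n,p}$ is within $6\eta+\eps/4=\eps$ of a body $Z_q(\nu_j^{E_j})$ with $\IH_d(\nu)\le\alpha$. By \eqref{eq:mono}, this body has rate at most $\alpha$. This proves \eqref{U}.

\emph{Lower bound.} Let $I_{p,k}(K)\le\alpha$, and write $K=Z_q(\mu)$ with $\IH_k(\mu)\le\alpha$. Apply Lemma~\ref{lem:reg} with $\nu=\mu_E$ and zero error. We obtain $j<d$ and $F=E_j$ such that
\[
\delta_H\big(K,Z_q((\mu_F)^F)\big)\le\eps/4,\qquad\IH_j(\mu_F)\le\alpha.
\]
The event $A=\{\cW_q((L_n)_F,\mu_F)<\eta\}$ depends only on $\Pi_{n,k}F$, and it is certain if $j=0$. By \eqref{L} in the finitely many dimensions $j<d$, we have $\IP[A]\ge e^{-\alpha n-o(n)}$ uniformly in $K$. Given $A$, the event in Lemma~\ref{lem:typical} has probability at least $\frac12$. On the intersection, $\delta_H(Z_{n,p},K)\le2\eta+\eps/4<\eps$. This proves \eqref{L}.
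\end{proof}

\section{Gaussian shifts and the proof of Theorem~\ref{thm:main}(i) for $1<p<2$}\label{sec:mid}

Here $2<q<\infty$ and $k=o(n^{2/q})$. By (G4) with $r=q,2,\infty$, there is a sequence $0<\delta_n\to0$ such that, for large $n$, the following set $\Omega_n$ has Gaussian measure at least $\frac12$. It consists of the $n\times k$ matrices $M$ which satisfy, for all $u\in\Sp^{k-1}$,
\[
\big|n^{-1/q}\|Mu\|_q-m_q\big|\le\delta_n,\qquad\big|n^{-1/2}|Mu|-1\big|\le\delta_n,\qquad n^{-1/q}\|Mu\|_\infty\le\delta_n.
\]
This set is compact and symmetric. The next lemma says that shifting such a matrix adds spikes to the shadow and has no other effect in the limit.

\begin{lem}\label{lem:shift}
For every $R>0$, uniformly over $M\in\Omega_n$ and $n\times k$ matrices $X$ with $\|X\|_{\HS}\le R$,
\[
\delta_H\big(Z(M+n^{1/q}X),S_p(x_1,\dots,x_n)\big)\to0,
\]
where $x_1,\dots,x_n$ are the rows of $X$.
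\end{lem}

\begin{proof}
Fix $u\in\Sp^{k-1}$, and put $a=n^{-1/q}Mu$ and $b=Xu$. Then $\|a\|_\infty\le\delta_n$ and $|b|\le R$. The set $J=\{i\colon|b_i|>\sqrt{\delta_n}\}$ has at most $R^2/\delta_n$ elements. Denoting restrictions by subscripts, we get
\[
\|a_J\|_q^q\le R^2\delta_n^{q-1},\qquad\|b_{J^c}\|_q^q\le R^2\delta_n^{q/2-1}.
\]
Both bounds tend to zero. The vectors $a_{J^c}$ and $b_J$ have disjoint supports. Hence each of $\|a+b\|_q$ and $(\|a\|_q^q+\|b\|_q^q)^{1/q}$ differs from $\|a_{J^c}+b_J\|_q$ by at most $\|a_J\|_q+\|b_{J^c}\|_q$. Since $|\|a\|_q-m_q|\le\delta_n$, we obtain, uniformly in $u$, $M$ and $X$,
\[
h(Y(M+n^{1/q}X),u)=\|a+b\|_q=h(S_p(x_1,\dots,x_n),u)+o(1).
\]
The right-hand side is at most $m_q+R+o(1)$. The singular values of $n^{-1/2}(M+n^{1/q}X)$ are within $\delta_n+Rn^{1/q-1/2}\to0$ of $1$. Now apply \eqref{eq:normalize}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i) for $1<p<2$]
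Fix $\alpha,\eps>0$ and put $R=\sqrt{2\alpha}$. By (G2) in $\IR^{nk}$, outside an event of probability $e^{-\alpha n^{2/q}}$ we can write $G=M+n^{1/q}X$ with $M\in\Omega_n$ and $\|X\|_{\HS}\le R$. The rows of $X$ have cost $\frac12\|X\|_{\HS}^2\le\alpha$. So Lemma~\ref{lem:shift} gives \eqref{U}.

For \eqref{L}, write $K=S_p(x)$ with $x\in\mathcal X_\alpha$, and let $X$ have rows $x_1,\dots,x_n$. By (G3),
\[
\IP[G\in\Omega_n+n^{1/q}X]\ge\tfrac12e^{-\alpha n^{2/q}}.
\]
On this event, Lemma~\ref{lem:shift} and \eqref{eq:trunc} give $\delta_H(Z(G),K)<\eps$ for all $n$ beyond a threshold that does not depend on $K$.
\end{proof}

\section{Gaussian polytopes and the proof of Theorem~\ref{thm:main}(i) for $p=1$}\label{sec:one}

Here $k=o(\log n)$. Let $\xi_1,\dots,\xi_n$ be the rows of $G/\sqrt{2\log n}$, so that
\[
Y_n:=Y(G)=\conv\{\pm\xi_1,\dots,\pm\xi_n\}.
\]
By (G4), for each $\delta>0$ and large $n$, the singular values of $G/\sqrt n$ are within $\delta$ of $1$ outside an event of probability $2e^{-n\delta^2/8}$. This is negligible at speed $\log n$. The level sets are uniformly bounded by Lemma~\ref{lem:level}, so by \eqref{eq:normalize} it suffices to prove \eqref{U} and \eqref{L} for $Y_n$. Fix $\alpha>0$ and $0<\eps<\frac12$.

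\begin{proof}[Proof of \eqref{U}]
Consider the total cost of the outlying points,
\[
T=\sum_{i=1}^n(|\xi_i|^2-1)\mathbf 1_{\{|\xi_i|>1+\eps\}}.
\]
Fix $0<\lambda<1$, and choose $\lambda'\in(\lambda,1)$ with $\lambda'+2\eps(\lambda'-\lambda)>1$. We have $\IE n^{\lambda'|\xi_1|^2}=(1-\lambda')^{-k/2}=n^{o(1)}$. Since $|\xi_1|>1+\eps$ implies $|\xi_1|^2-1>2\eps$, for large $n$,
\[
\IE\big[n^{\lambda(|\xi_1|^2-1)}\mathbf 1_{\{|\xi_1|>1+\eps\}}\big]\le n^{-2\eps(\lambda'-\lambda)}\,\IE n^{\lambda'(|\xi_1|^2-1)}\le\frac1n.
\]
By independence, $\IE n^{\lambda T}\le(1+1/n)^n\le e$. Hence $\IP[T>\alpha]\le en^{-\lambda\alpha}$.

Put $R=2\sqrt{1+\alpha}$, and take an $\eps/R$-net of $\Sp^{k-1}$ with $n^{o(1)}$ points. For each unit vector $u$ and large $n$,
\[
\IP[h(Y_n,u)\le1-\eps]=\big(1-n^{-(1-\eps)^2+o(1)}\big)^n\le\exp(-n^\eps).
\]
Suppose that $T\le\alpha$ and that $h(Y_n,\cdot)>1-\eps$ on the net. Then $Y_n\subset R\IB_2^k$, so $h(Y_n,\cdot)\ge1-2\eps$ on the whole sphere. Let $K$ be the spiked ball whose spikes are the $\xi_i$ with $|\xi_i|>1+\eps$. It has rate at most $\alpha$, and on the sphere
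\[
h(Y_n,\cdot)\le h(K,\cdot)+\eps,\qquad h(K,\cdot)\le\max\{1,h(Y_n,\cdot)\}\le h(Y_n,\cdot)+2\eps.
\]
Consequently,
\[
\IP[\dist(Y_n,\{I_{1,k}\le\alpha\})>2\eps]\le en^{-\lambda\alpha}+n^{o(1)}\exp(-n^\eps).
\]
Letting $\lambda\uparrow1$ gives \eqref{U}.
\end{proof}

\begin{proof}[Proof of \eqref{L}]
Write $K=S_1(x)$ with $x\in\mathcal X_\alpha$. Let $x_1,\dots,x_N$ be the terms of norm greater than $1+3\eps$. Then $N\le\alpha/(6\eps)$, and $S_1(x_1,\dots,x_N)$ is within $3\eps$ of $K$. For $J=\{i_1<\dots<i_N\}\subset\{1,\dots,n\}$, let $A_J$ be the event that
\[
|\xi_{i_l}-x_l|\le\eps\ \text{ for all }l\le N,\qquad\delta_H\big(\conv\{\pm\xi_i\colon i\notin J\},\IB_2^k\big)\le\eps.
\]
On $A_J$ we have $\delta_H(Y_n,K)\le4\eps$. Also $J=\{i\colon|\xi_i|>1+\eps\}$ on $A_J$, so these events are disjoint. By (G4) with $r=\infty$, the second condition has probability at least $\frac12$ for large $n$. By (G3) and $\IE|\xi_1|^2\to0$,
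\[
\IP[|\xi_1-x_l|\le\eps]\ge n^{-|x_l|^2}\IP[|\xi_1|\le\eps]\ge\tfrac12n^{-|x_l|^2}.
\]
Summing over $J$, we obtain
\[
\IP[\delta_H(Y_n,K)\le4\eps]\ge\binom nN2^{-N-1}n^{-\sum_{l\le N}|x_l|^2}\ge c(\alpha,\eps)\,n^{-\alpha}
\]
with $c(\alpha,\eps)>0$, for all $n$ beyond a threshold that does not depend on $K$.
\end{proof}

\section{The critical dimension and the proof of Theorem~\ref{thm:main}(ii)}\label{sec:sharp}

The following lemma is a form of the well-known sharpness of the Dvoretzky dimension. For $1<p<2$, the exact limiting distortion at the critical dimension was found by Pellegrino and Teixeira \cite{PT26}. As they do, we test in the direction of a row.

\begin{lem}\label{lem:far}
Let $0<c<1$. There is $\delta>0$ such that $\IP[\delta_H(Z_{n,p},\rho_p\IB_2^k)>3\delta]\to1$ along any sequence with $cs_n\le k\le n$.
\end{lem}

\begin{proof}
Projecting onto the first coordinates does not increase Hausdorff distances, so we may assume $k=\lceil cs_n\rceil$.

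Let $p>1$ and $u=v_1/|v_1|$. The unit vector $\Pi_{n,k}u$ has first coordinate $|v_1|$, and its law is invariant under orthogonal maps fixing the first axis. Hence it equals $(|v_1|,\sqrt{1-|v_1|^2}\,w)$, with $w$ uniform on $\Sp^{n-2}$. In probability, $n|v_1|^2/k\to1$ and $n^{q/2-1}\|w\|_q^q\to m_q^q$. Therefore
\[
h(Z_{n,p},u)^q=\frac{(n|v_1|^2)^{q/2}}{n}+(1-|v_1|^2)^{q/2}n^{q/2-1}\|w\|_q^q
\]
converges in probability to $c^{q/2}+m_q^q$ if $q>2$, and to $(1-c)^{q/2}m_q^q$ if $q<2$. Neither limit equals $m_q^q$.

Let $p=1$, and select the row of $G$ whose first entry is largest in modulus. Its other entries are independent of this selection, so its squared norm is $(2+c+o(1))\log n$ in probability. Since $G^\top G/n\to\Id$ in operator norm in probability, $Z(G)$ contains a point of norm $\sqrt{1+c/2}+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Suppose that \eqref{U} and \eqref{L} hold with some functions $I_n$. Pass to a subsequence along which $k_n\ge cs_n$ with $0<c<1$, and take $\delta$ from Lemma~\ref{lem:far}. For a fixed unit vector $u$, the law of $h(Z_{n,p},u)$ does not depend on $k$ or $u$. By part (i) with $k=1$ and Lemma~\ref{lem:level}, there is $\alpha>0$ such that, for large $n$,
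\[
\IP[|h(Z_{n,p},u)-\rho_p|>\delta]\le e^{-2\alpha s_n}.
\]
Hence every $K$ with $\delta_H(K,\rho_p\IB_2^k)>2\delta$ satisfies $\IP[\delta_H(Z_{n,p},K)<\delta]\le e^{-2\alpha s_n}$. By \eqref{L}, for large $n$ no such $K$ lies in $\{I_n\le\alpha\}$. Then \eqref{U} with $\eps=\delta$ gives $\IP[\delta_H(Z_{n,p},\rho_p\IB_2^k)>3\delta]\to0$, which contradicts Lemma~\ref{lem:far}.
\end{proof}

\section{Duality and the proofs of Theorem~\ref{thm:section} and Corollary~\ref{cor:spike}}\label{sec:dual}

\begin{proof}[Proof of Theorem~\ref{thm:section}]
We have
\[
K_{n,q}=\{u\in\IR^k\colon\sqrt n\,b_n^{-1}\|\Pi_{n,k}u\|_q\le1\}=Z_{n,p}^\circ.
\]
Suppose that $K\supset r\IB_2^k$ and $\delta_H(K,K')\le\eps\le r/2$. Then both bodies contain $\frac r2\IB_2^k$, and each lies in $1+2\eps/r$ times the other. The polars thus lie in $\frac2r\IB_2^k$, and each lies in $1+2\eps/r$ times the other. So $\delta_H(K^\circ,(K')^\circ)\le4\eps/r^2$.

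By Lemma~\ref{lem:level}, one value of $r$ works for all $K\in\{I_{p,k}\le\alpha\}$ and all $k$. Therefore \eqref{U} and \eqref{L} pass from $Z_{n,p}$ to its polar. The same estimate shows that polarity maps the level sets to compact sets.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:spike}]
For $\tau>t$, the body $S_p(\tau\theta)$ has circumradius $\|(\rho_p,\tau)\|_q>\beta$ and rate at most $c_p(\tau)$. So \eqref{L} gives the lower bound. For $\tau<t$, every $S_p(x)$ with $C_p(x)\le c_p(\tau)$ has circumradius at most
\[
\|(\rho_p,|x_1|,|x_2|,\dots)\|_q\le\|(\rho_p,\tau)\|_q<\beta.
\]
So \eqref{U} gives the upper bound.

Now fix a small $\eta>0$. By \eqref{U} and the limit just proved, with conditional probability tending to one, $Z_{n,p}$ is within $\eta$ of some $S_p(x)$ with $x\in\mathcal X_{c_p(t)+\eta}$. This body has circumradius at least $\beta-\eta$. For $p=1$ it follows that $|x_1|\ge\beta-\eta$. For $p>1$ it follows that
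\[
(\beta-\eta)^q-m_q^q\le\sum_i|x_i|^q\le|x_1|^{q-2}(t^2+2\eta).
\]
In both cases, as $\eta\to0$ we have $|x_1|\to t$, and the cost of the remaining spikes tends to zero, uniformly in $x$ and $k$. Hence $\delta_H(S_p(x),S_p(tx_1/|x_1|))\to0$ uniformly, which proves the claim.
\end{proof}

\section{Entropy and the proof of Theorem~\ref{thm:second}}\label{sec:second}

In this section $k$ is fixed and $2<q\le\infty$. The summand $M$ in the rate function accounts for the part of the $q$-th moment that escapes to infinity.

\begin{lem}\label{lem:closure}
Suppose that $\mu_j\to\mu$ weakly, $\Sigma(\mu_j)=\Id$, $M_j\in\Zon_{k,q}$ and $Z_q(\mu_j)+_qM_j\to K$. Then $\Sigma(\mu)=\Id$ and $K=Z_q(\mu)+_qM$ for some $M\in\Zon_{k,q}$.
\end{lem}

\begin{proof}
The bodies $Z_q(\mu_j)$ are uniformly bounded. Hence so are the $q$-th moments of the $\mu_j$, or their supports if $q=\infty$. Since $q>2$, the second moments converge, and $\Sigma(\mu)=\Id$. If $q=\infty$, then $\supp\mu\subset K=-K$, and we take $M=K$.

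Let $q<\infty$. The functions $h(M,\cdot)^q$ with $M\in\Zon_{k,q}$ are exactly the functions $\int|\langle z,\cdot\rangle|^q\dd\nu(z)$ with $\nu$ a finite measure on $\Sp^{k-1}$. This class is closed under pointwise limits, because the values at the basis vectors bound the mass of $\nu$, and bounded sets of measures are weakly relatively compact. For continuous compactly supported $\chi\colon\IR^k\to[0,1]$, the class contains
\[
h(Z_q(\mu_j)+_qM_j,\cdot)^q-\int\chi(x)|\langle x,\cdot\rangle|^q\dd\mu_j(x).
\]
Letting $j\to\infty$ and then $\chi\uparrow1$, we see that it contains $h(K,\cdot)^q-h(Z_q(\mu),\cdot)^q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
Lower semicontinuity follows from Lemma~\ref{lem:closure}, since $H(\cdot|\gamma_k)$ has weakly compact level sets.

A closed bounded set $F\subset\cK^k$ is compact by Blaschke's selection theorem. Let $C$ be the closure in $\cP_1(\IR^k)$ of $\{\mu\colon\Sigma(\mu)=\Id,\ Z_q(\mu)\in F\}$. By compactness of $F$ and Lemma~\ref{lem:closure}, every $\mu\in C$ satisfies $\IH_k(\mu)=H(\mu|\gamma_k)\ge\inf_F\widetilde I_{p,k}$. Since $\widetilde Z_{n,p}\in F$ implies $L_n\in C$, Proposition~\ref{pro:KR} gives the upper bound.

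For the lower bound, let $K=Z_q(\mu)+_qM\in O$ with $\Sigma(\mu)=\Id$ and $H(\mu|\gamma_k)<\infty$. Finite $q$-sums of centered segments are dense in $\Zon_{k,q}$, so we may assume that $M$ is the $q$-sum of $[-x_l,x_l]$, $l\le N$. Let $Q_n$ be the law of an $n\times k$ matrix with independent rows, chosen as follows. For $l\le N$, row $l$ is Gaussian with mean $n^{1/q}x_l$ and covariance $n^{-1}\Id$. All other rows have law $\mu$. Then
\[
H(Q_n|\gamma_{nk})=nH(\mu|\gamma_k)+O(n^{2/q}+\log n).
\]
Under $Q_n$, the law of large numbers gives $G^\top G/n\to\Id$ and $n^{-1/q}\|Gu\|_q\to h(K,u)$ for each $u$, in probability. For support functions, pointwise convergence implies uniform convergence on the sphere. Hence the event
\[
A_n=\{(G^\top G/n)^{-1/2}n^{-1/q}G^\top\IB_p^n\in O\}
\]
satisfies $Q_n(A_n)\to1$. Moreover, $\gamma_{nk}(A_n)=\IP[\widetilde Z_{n,p}\in O]$. The standard entropy inequality
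\[
Q_n(A_n)\log\frac1{\gamma_{nk}(A_n)}\le H(Q_n|\gamma_{nk})+\log2
\]
now gives $\liminf n^{-1}\log\IP[\widetilde Z_{n,p}\in O]\ge-H(\mu|\gamma_k)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:small}]
By Jensen's inequality and $\int|x|^2\dd L_n(x)=k$,
\[
\int h(Z_{n,p},u)^q\dd\sigma(u)=\int|z_1|^q\dd\sigma(z)\int|x|^q\dd L_n(x)\ge\beta_0^q,
\]
which settles the case $\beta<\beta_0$. For $\beta>\beta_0$, the uniform distribution on a thin shell around $\sqrt k\,\Sp^{k-1}$, rescaled so that $\Sigma=\Id$, shows that $\varphi(\beta)<\infty$. Convexity of relative entropy makes $\varphi$ a convex function of $\beta^q$, so it is continuous on $(\beta_0,\infty)$.

The infimum of $\widetilde I_{p,k}$ over $\{K\subset\beta\IB_2^k\}$ is $\varphi(\beta)$. Over the interior of this set it is at most $\varphi(\beta')$ for every $\beta'<\beta$. Theorem~\ref{thm:second} therefore gives the limit. Finally, if $\varphi(\beta)=0$, then a sequence of admissible measures converges weakly to $\gamma_k$, and Fatou's lemma gives $m_q\le\beta$.
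\end{proof}

\begin{rem}\label{rem:unbounded}
Let $1<p<2$, $q\notin2\mathbb N$ and $k\ge2$. Let $F_n$ be the compact set of $q$-sums of $n$ centered segments with circumradius in $[\log n,3\log n]$. The union $F=\bigcup_{n\ge2}F_n$ is locally finite and hence closed. An absolutely continuous $\mu$ generates a non-atomic measure on the sphere, so the uniqueness used in Proposition~\ref{pro:explicit}(ii) gives $\widetilde I_{p,k}=\infty$ on $F$. On the other hand, the change of measure above with $\mu=\gamma_k$, $N=1$ and $|x_1|=2\log n$ has entropy $O(n^{2/q}\log^2n)$. It gives $\IP[\widetilde Z_{n,p}\in F]\ge e^{-o(n)}$. Thus the upper bound in Theorem~\ref{thm:second} fails for this closed set.
\end{rem}

\end{document}
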